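\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\gb}{\mathfrak{e}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quadratic points and the Gauss-Bonnet formula]{A converse of the Gauss-Bonnet formula for quadratic points on surfaces with boundary and the hyperbolic Carath\'eodory conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

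\begin{abstract}
In \cite{OT} it was conjectured that a closed hyperbolic surface in $\RP^3$ has at least eight quadratic points. We prove that on a compact hyperbolic or elliptic surface with boundary the positions and the indices of quadratic points can be prescribed at will by a $C^{2,\alpha}$-small smooth perturbation, subject only to a Gauss-Bonnet formula. It follows that every closed hyperbolic surface is a limit of surfaces with no quadratic points, and that every ovaloid is a limit of ovaloids with exactly one. We also examine algebraic perturbations of the hyperboloid. The conjectured bound holds for generic perturbations of degree $4$, but an explicit embedded hyperbolic torus of degree $8$ has no quadratic points.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

A non-parabolic point of a surface in $\RP^3$ is called quadratic if some quadric approximates the surface at this point up to order three. Quadratic points are the projective counterpart of umbilics, and their global theory has been developed in \cite{CG, FG, KU, OT, P, U}. Refining a theorem of D.~Panov (\cite{P}), M.~Kazarian and R.~Uribe-Vargas proved the following relations for a generic closed surface (Theorem 1 in \cite{KU}):
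\begin{align}\label{EqKU}
\#h(H)=\chi(H),\qquad \#e(E)=3\chi(E)+\#g(\partial E).
\end{align}
Here $H$ (respectively $E$) is a component of the hyperbolic (respectively elliptic) domain, $\#h(H)$ and $\#e(E)$ are the algebraic numbers of quadratic points in these components, and $\#g(\partial E)$ is the algebraic number of cusps of the Gauss map on $\partial E$.

A closed oriented surface which is hyperbolic everywhere is a torus, so \eqref{EqKU} does not force it to have quadratic points. The \textit{hyperbolic Carath\'eodory conjecture} of V.~Ovsienko and S.~Tabachnikov (\cite{OT}) asserts that it nevertheless has at least eight. They showed that for the perturbation of the hyperboloid given by a function $h$ on $\T^2=\R^2/(2\pi\Z)^2$, the quadratic points are described to first order by the system
\begin{align}\label{EqSystem}
h_{uuu}+h_u=0,\qquad h_{vvv}+h_v=0,
\end{align}
and they also conjectured that \eqref{EqSystem} always has at least eight solutions. The closest earlier result is due to B.~Freitas and R.~Garcia (\cite{FG}), who answered the spherical version of the question by deforming the Clifford torus in $S^3$ to tori without quadratic points. The Clifford torus covers the hyperboloid twice. Hence such a deformation gives an immersed surface in $\RP^3$, but it gives a function $h$ on $\T^2$ only if it is antipodally symmetric. To our knowledge the conjecture for embedded surfaces in $\RP^3$ and the conjecture on \eqref{EqSystem} have remained open. In the elliptic case M.~Craizer and R.~Garcia (\cite{CG}) proved that an ovaloid has at least two quadratic points, provided that its cubic form is semi-homogeneous at them.

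We approach these questions with a formula resembling those of \cite{DZ}. There W.~Domitrz and M.~Zwierzy\'nski extended the Gauss-Bonnet formulas of \cite{SUY} for coherent tangent bundles to surfaces with boundary. Special points are then counted by the curvature of an auxiliary plane bundle together with a boundary integral, and the count can be made on a piece cut out of the surface. For quadratic points the auxiliary bundle consists of cubic forms, and the formula itself is easy (Proposition \ref{PropGB}). Our main result is its converse (Theorem \ref{ThmMain}): every finite configuration of points and indices which the formula allows is realized by a $C^{2,\alpha}$-small perturbation fixed near the boundary. Surfaces with boundary are needed even for the applications to closed surfaces, since the proof works on discs, annuli and complements of discs.

Consequently, the quadratic points can be removed from \textit{every} closed hyperbolic surface (Theorem \ref{ThmHyp}), and all but one can be removed from every ovaloid (Theorem \ref{ThmOval}). We also give a trigonometric polynomial with four terms for which \eqref{EqSystem} has no solutions (Theorem \ref{ThmExample}). Thus both conjectures of \cite{OT} are false.

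Our perturbations oscillate rapidly, as in convex integration (\cite{G}). The condition of having no quadratic points is not ample, however, and we rely on the interaction of three waves of different amplitudes. Periodic profiles and flat germs were used in the recent smooth counterexamples to the Loewner and Carath\'eodory conjectures on Euclidean umbilics. These were announced by L.~Alp\"oge, who credits J.-P.~Smith, and simplified by N.~Ando and M.~Umehara (see \cite{AU}). We borrow these two devices but use no result of that work.

In Section \ref{SecGB} we introduce the bundle of cubic forms, derive its Gauss-Bonnet formula and formulate Theorem \ref{ThmMain}. Section \ref{SecProof} is devoted to the proof. In Section \ref{SecAppl} we draw the consequences for closed surfaces. Section \ref{SecHyperboloid} deals with the system \eqref{EqSystem} and with algebraic surfaces close to the hyperboloid.

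\section{The Gauss-Bonnet formula and its converse}\label{SecGB}

All maps are of class $C^\infty$ unless we say otherwise, and $\alpha\in(0,1)$ is a fixed H\"older exponent. We give $\RP^3=S^3/\{\pm1\}$ the round metric. Let $M$ be a compact connected oriented surface, whose boundary may be empty, and let $f:M\to\RP^3$ be an immersion with unit normal $\nu$, second fundamental form $\II$ and Levi-Civita connection $\nabla$. We regard symmetric tensors as homogeneous polynomials on tangent planes. Thus $\nabla\II$ is the cubic form $X\mapsto(\nabla_X\II)(X,X)$, and in local coordinates $\partial^jF$ denotes the form $X\mapsto\partial_X^jF$.

\begin{defn}
The immersion $f$ is \textit{non-degenerate} if $\II$ has rank two at every point. It is then either \textit{hyperbolic} ($\II$ is indefinite) or \textit{elliptic} ($\II$ is definite). The \textit{cubic bundle} of such an immersion is the rank two bundle
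\begin{align*}
\E:=S^3T^*M\big/(\II\cdot T^*M).
\end{align*}
We write $[C]$ for the class in $\E$ of a cubic form $C$, and we put $W:=[\nabla\II]$. A zero of the section $W$ is called a \textit{quadratic point} of $f$.
\end{defn}

The next proposition is classical (compare \cite{KU, OT}). It shows that this is the usual, projectively invariant, notion.

\begin{prop}\label{PropGraph}
Let $f(u,v)=(u,v,F(u,v))$ in an affine chart. Then there is a nowhere vanishing function $\lambda$ such that $\II=\lambda\,\partial^2F$ and $W=\lambda\,[\partial^3F]$. A point is quadratic if and only if some quadric, regular at this point, approximates the surface there up to order three.
\end{prop}
\begin{proof}
A lift of $f$ to $S^3$ has the form $e^{\rho}(a_0+ua_1+va_2+Fa_3)$, where $a_0,\ldots,a_3$ is a basis of $\R^4$. For a constant vector field $X$ we get
\begin{align*}
\partial_X^2f\equiv e^\rho\,\partial^2F(X)\,a_3+2d\rho(X)\,\partial_Xf \pmod f.
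\end{align*}
The normal part gives $\II=\lambda\,\partial^2F$ with $\lambda=e^\rho\langle a_3,\nu\rangle\neq0$. The tangential part gives $\nabla_XX=\partial^2F(X)Z+2d\rho(X)X$ for a vector field $Z$ independent of $X$. Therefore
\begin{align*}
\nabla\II(X)=\lambda\,\partial^3F(X)+\partial^2F(X)\big(d\lambda(X)-2\II(Z,X)-4\lambda\, d\rho(X)\big),
\end{align*}
and so $W=\lambda[\partial^3F]$. Now let $F=F_2+F_3+\cdots$ at the origin, with $F_j$ homogeneous of degree $j$. The quadrics which approximate the surface up to order two are $z=F_2+\ell z+cz^2$, where $\ell$ is a linear form in $u,v$. On such a quadric $z=F_2+\ell F_2+\cdots$. Hence order three can be reached exactly when $F_2$ divides $F_3$.
\end{proof}

For a coherent tangent bundle the link with the surface is a homomorphism defined on $TM$. Here its role is played by the cubic map $T^*M\ni\xi\mapsto[\xi^3]\in\E$. Locally there is a coframe $\theta_1,\theta_2$ in which $\II=\theta_1\theta_2$ or $\II=\pm(\theta_1^2+\theta_2^2)$. Then
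\begin{align}\label{EqCube}
[(s\theta_1+t\theta_2)^3]=\begin{cases}s^3\,[\theta_1^3]+t^3\,[\theta_2^3]&\text{if $f$ is hyperbolic},\\
\re(s+it)^3\,[\theta_1^3]-\im(s+it)^3\,[\theta_2^3]&\text{if $f$ is elliptic}.\end{cases}
\end{align}
So the cubic map induces a topological covering of the circle bundle of rays in $\E$ by the circle bundle of rays in $T^*M$. It has $d$ sheets, where $d=1$ in the hyperbolic case and $d=3$ in the elliptic case. We orient $\E$ so that this covering preserves the orientations of the fibers.

\begin{defn}
The \textit{index} $\ind_pW$ of an isolated quadratic point $p\in M\setminus\partial M$ is the winding number of $W$ around $p$. The point $p$ is \textit{simple} if $W$ is transversal to the zero section at $p$.
\end{defn}

A simple point has index $\pm1$. Reversing the orientation of $M$ reverses that of $\E$ and replaces $W$ by $-W$, so it does not change the index.

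Fix a metric and a metric connection $D$ on $\E$, and let $\mu$ be the area form of the fibers. For a positive orthonormal frame $\{e_1,e_2\}$ we write $De_1=-\omega e_2$. The $2$-form $d\omega$ is the same for all such frames. Suppose that $W\ne0$ on $\partial M$, and let $\tau$ be the arc length on the positively oriented boundary.

\begin{defn}
The \textit{Gauss-Bonnet number} of $f$ is
\begin{align}\label{EqDefGB}
\gb(f):=\frac1{2\pi}\left(\int_Md\omega+\int_{\partial M}\hat\kappa\, d\tau\right),\qquad\text{where}\quad \hat\kappa:=\frac{\mu\big(W,D_{\frac{d}{d\tau}}W\big)}{|W|^2}.
\end{align}
\end{defn}

This number is additive when $M$ is cut along closed curves which avoid the quadratic points. Let $n$ be the outward unit conormal of $\partial M$, and let $r(f)\in\Z$ be the total number of turns which $W$ makes relative to $[n^3]$ along $\partial M$.

\begin{prop}[The Gauss-Bonnet formula]\label{PropGB}
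Let $f$ be a non-degenerate immersion without quadratic points on $\partial M$. Then
\begin{align}\label{EqGB1}
\gb(f)=d\cdot\chi(M)+r(f).
\end{align}
If $f$ has finitely many quadratic points, then
\begin{align}\label{EqGB2}
\gb(f)=\sum_{W(p)=0}\ind_pW.
\end{align}
\end{prop}
\begin{proof}
Let $V$ be any section of $\E$ with finitely many zeros, none of them on $\partial M$. Away from the zeros take $e_1=V/|V|$, so that $\omega=-\mu(V,DV)/|V|^2$. Apply Stokes' theorem to the complement of small discs around the zeros and let the discs shrink. We obtain
\begin{align}\label{EqStokes}
\int_Md\omega+\int_{\partial M}\frac{\mu(V,DV)}{|V|^2}=2\pi\sum_{V(p)=0}\ind_pV.
\end{align}
The choice $V=W$ gives \eqref{EqGB2}. Next let $V=[\xi^3]$, where $\xi$ is a $1$-form with finitely many zeros and $\xi=n$ on $\partial M$. By \eqref{EqCube} and the Poincar\'e-Hopf theorem, the right hand side of \eqref{EqStokes} equals $2\pi d\cdot\chi(M)$. The boundary integral for $W$ exceeds the one for $V$ by $2\pi r(f)$, which gives \eqref{EqGB1}.
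\end{proof}

By \eqref{EqGB1}, a $C^2$-small perturbation which is fixed near $\partial M$ does not change $\gb(f)$. We can now formulate the main result.

\begin{thm}[The converse of the Gauss-Bonnet formula]\label{ThmMain}
Let $M$ be a compact connected oriented surface, possibly with boundary, and let $f:M\to\RP^3$ be a non-degenerate immersion without quadratic points on $\partial M$. Let $p_1,\ldots,p_l$, where $l\geqslant0$, be distinct interior points of $M$, and let $k_1,\ldots,k_l$ be integers. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\displaystyle 2\pi(k_1+\cdots+k_l)=\int_Md\omega+\int_{\partial M}\hat\kappa\,d\tau$;
\item $f$ is a $C^{2,\alpha}$-limit of smooth non-degenerate immersions, each of which coincides with $f$ near $\partial M$ and has exactly the quadratic points $p_1,\ldots,p_l$, with indices $k_1,\ldots,k_l$.
\end{enumerate}
Moreover, in (ii) all points with $k_j=\pm1$ can be made simple.
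\end{thm}

\begin{rem}
The $C^{2,\alpha}$-topology cannot be replaced by the $C^3$-topology. The section $W$ depends on the $3$-jet of $f$, so a quadratic point of non-zero index survives every $C^3$-small perturbation.
\end{rem}

\section{The proof of Theorem \ref{ThmMain}}\label{SecProof}

We first remove all quadratic points from a disc whose Gauss-Bonnet number is zero. Then we use this on annuli to build germs of every index. By a \textit{small perturbation} we mean one which is supported in the interior of the surface and can be taken arbitrarily small in the $C^{2,\alpha}$-norm.

For a function $\varphi$ on $M$ we put $f_\varphi:=f\cos\varphi+\nu\sin\varphi$, using local lifts to $S^3$.

\begin{lem}\label{LemPert}
Let $\varphi$ be $C^1$-small. In local coordinates the second fundamental form of $f_\varphi$ is a smooth function of $(p,j^2\varphi(p))$, and its covariant derivative has the form
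\begin{align}\label{EqPert}
\Lambda(p,j^1\varphi)\,\partial^3\varphi+C(p,j^2\varphi),
\end{align}
where $\Lambda$ and $C$ are smooth, $\Lambda(p,0)=1$ and $C(p,0)=\nabla\II$.

Consequently, let $\varphi_N$ be functions on a compact coordinate domain which tend to $0$ in $C^2$ and are bounded in $C^3$. If $|W+[\partial^3\varphi_N]|\geqslant c>0$ for all large $N$, then $f_{\varphi_N}$ has no quadratic points in this domain for large $N$.
\end{lem}
\begin{proof}
The metric and the unit normal $\nu_\varphi$ of $f_\varphi$ depend on $(p,j^1\varphi)$. The second fundamental form is $\Lambda\,\partial^2\varphi$ plus a term depending on $(p,j^1\varphi)$, where $\Lambda=\langle\nu\cos\varphi-f\sin\varphi,\nu_\varphi\rangle$. The Christoffel symbols depend on $(p,j^2\varphi)$. This gives \eqref{EqPert}.

For $\varphi=\varphi_N$ the cubic form \eqref{EqPert} is bounded and equals $\nabla\II+\partial^3\varphi_N+o(1)$. The planes of cubic forms divisible by the second fundamental form of $f_{\varphi_N}$ converge uniformly to $\II\cdot T^*M$. Hence the distance from \eqref{EqPert} to these planes stays bounded away from zero.
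\end{proof}

The phases of our waves will be provided by the following known fact, which goes back to E.~Kamke (compare Theorem 6.4.1 in \cite{DH}).

\begin{lem}\label{LemPhases}
Let $\xi$ be a nowhere vanishing $1$-form on a closed disc $\Delta$. Then there are functions $x,y$ on $\Delta$ such that $dx$ is a positive multiple of $\xi$ and $dx\wedge dy$ vanishes nowhere.
\end{lem}
\begin{proof}
Let $Z$ span $\ker\xi$. We claim that the equation $Zw=g$ has a solution on $\Delta$ for every $g$. Regard $\Delta$ as the unit disc and extend $Z$ to a bounded vector field without zeros on $\R^2$. A closed orbit would enclose a zero, so by the Poincar\'e-Bendixson theorem the forward orbit of any $p\in\Delta$ is injective and lies outside $\Delta$ at some time $T>0$. Take a flow box $|s|<\eta$, $-\eta<t<T+\eta$ around this orbit segment, with $Z=\partial_t$ and $\eta<T$, whose part $t\geqslant T$ misses $\Delta$. If $g$ is supported in the square $|s|,|t|<\eta$, then we put $w=\beta(t)\int_{-\eta}^tg\,dt$, where $\beta=1$ for $t\leqslant T$ and $\beta=0$ near $T+\eta$. Extended by zero, $w$ solves the equation on $\Delta$. A partition of unity proves the claim.

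The form $\iota_Zd\xi$ annihilates $Z$, so it equals $-g\xi$ for some $g$. If $Zw=g$, then $e^w\xi$ is closed, and hence $e^w\xi=dx$. For $y$ we take a solution of $Zy=1$.
\end{proof}

Let $f$ be a non-degenerate immersion of $\Delta$, and let $x,y$ be functions on $\Delta$ such that $dx\wedge dy$ vanishes nowhere. Put $b_1:=[dx^3]$ and choose a section $b_2$ of $\E$ with $\mu(b_1,b_2)=1$. We define cubic polynomials $P,Q$, whose coefficients are functions on $\Delta$, by
\begin{align}\label{EqSymbol}
[(s\,dx+t\,dy)^3]=P(s,t)\,b_1+Q(s,t)\,b_2.
\end{align}
Then $P(1,0)=1$ and $Q(1,0)=0$. For a function $\Phi(p,X,Y)$ on $\Delta\times\T^2$ we abbreviate $P\Phi:=P(\partial_X,\partial_Y)\Phi$ and $Q\Phi:=Q(\partial_X,\partial_Y)\Phi$. These operators do not differentiate with respect to $p$. Note that
\begin{align}\label{EqCos}
P\cos X=\sin X,\qquad Q\cos X=0.
\end{align}

\begin{lem}\label{LemProfiles}
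There are real functions $\Phi_1,\Phi_2$ on $\Delta\times\T^2$ such that, uniformly on $\Delta\times\T^2$,
\begin{align}
\label{EqProf1} P\Phi_1&=-\cos Y+O(|\sin X|),\\
\label{EqProf2} Q\Phi_1&=2\sin X\cos Y+O(\sin^2X),\\
\label{EqProf3} Q\Phi_2&=-\cos2Y+O(|\sin X|).
\end{align}
\end{lem}
\begin{proof}
Fix $p\in\Delta$. Over $\C$ the form $\II$ is a product of two non-proportional linear forms, so it does not divide the cube of a non-zero linear form. By \eqref{EqSymbol}, $P$ and $Q$ have no common zero in $\C^2\setminus\{0\}$. In particular $Q$ is not the zero polynomial.

It follows that the polynomials $P(s,i)$, $Q(s,i)$, $sQ(s,i)$ in $s$ are linearly independent over $\C$. Indeed, a linear relation would give $P(s,i)=(c_0+c_1s)Q(s,i)$. Since $P(s,i)$ has degree three, $Q(s,i)$ would be non-constant, and its root would give a common zero of $P$ and $Q$.

All three polynomials have degree at most three. Hence for $X_0\in\{0,\pi\}$ the formula
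\begin{align*}
j^3g(X_0)\longmapsto\big(P(\partial_X,i)g,\ Q(\partial_X,i)g,\ \partial_XQ(\partial_X,i)g\big)(X_0)
\end{align*}
defines a surjective linear map $A_p:\C^4\to\C^3$. Its right inverse $A_p^*(A_pA_p^*)^{-1}$ is smooth in $p$. So there is a complex function $g(p,X)$, $2\pi$-periodic in $X$, for which the above triple equals $(-1,0,2\cos X_0)$ at $X_0=0$ and at $X_0=\pi$. Put $\Phi_1:=\re(ge^{iY})$. On the set $\{\sin X=0\}$ the function $P\Phi_1+\cos Y$ vanishes, and $Q\Phi_1-2\sin X\cos Y$ vanishes together with its $X$-derivative. This proves \eqref{EqProf1} and \eqref{EqProf2}.

In the same way, since $Q(s,2i)$ is a non-zero polynomial, there is a periodic function $\tilde g(p,X)$ with $Q(\partial_X,2i)\tilde g=-1$ at $X=0$ and at $X=\pi$. Then $\Phi_2:=\re(\tilde ge^{2iY})$ satisfies \eqref{EqProf3}.
\end{proof}

The next proposition is the central step. A large first wave confines the possible zeros to the vicinity of the curves $\sin X=0$. A second wave bends these curves, and its effect along the bent curves has a positive mean. A third wave cancels the oscillation around this mean.

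\begin{prop}\label{PropDisc}
Let $f$ be a non-degenerate immersion of a closed disc $\Delta$ with no quadratic points on $\partial\Delta$ and with $\gb(f)=0$. Then a small perturbation of $f$ has no quadratic points.
\end{prop}
\begin{proof}
If $\vartheta$ is the angle of $W$ in a positive orthonormal frame defined on all of $\Delta$, then $\hat\kappa\,d\tau=d\vartheta-\omega$. So $\gb(f)$ is the winding number of $W$ along $\partial\Delta$, and $W|_{\partial\Delta}$ extends to a nowhere vanishing section $W_0$ over $\Delta$. Rotate $W_0$ by the angle $-\frac\pi2$ and lift the resulting field of rays through the covering given by \eqref{EqCube}. This is possible because $\Delta$ is simply connected. We get a continuous $1$-form $\xi$ with $\mu([\xi^3],W_0)>0$, and after an approximation $\xi$ is smooth.

Let $x,y$ be given by Lemma \ref{LemPhases}, and write $W=w_1b_1+w_2b_2$. Then
\begin{align*}
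w_2=\mu([dx^3],W)>0\quad\text{on }\partial\Delta.
\end{align*}
Hence there are functions $\rho,\beta$ with compact supports in the interior of $\Delta$ such that
\begin{align}\label{EqRho}
w_2+\rho^2>0\ \text{ on }\Delta,\qquad \beta=1\ \text{ on the support of }\rho.
\end{align}
For a constant $R\geqslant1$ we put
\begin{align}\label{EqPhi}
\Phi:=R^2\beta\cos X+R\rho\,\Phi_1+\rho^2\Phi_2.
\end{align}
We claim that for large $R$ the functions $w_1+P\Phi$ and $w_2+Q\Phi$ have no common zero on $\Delta\times\T^2$.

At points where $\rho=0$ we have $w_2+Q\Phi=w_2>0$ by \eqref{EqCos} and \eqref{EqRho}. Consider a point where $\rho\neq0$ and $w_1+P\Phi=0$. All estimates below are uniform with respect to this point and to $R$. Since $\beta=1$ there, we have
\begin{align*}
R^2\sin X=-R\rho\,P\Phi_1+O(1).
\end{align*}
Thus $\sin X=O(R^{-1})$, and then \eqref{EqProf1} gives
\begin{align*}
R\sin X=\rho\cos Y+O(R^{-1}).
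\end{align*}
By \eqref{EqCos}, \eqref{EqProf2} and \eqref{EqProf3} we obtain
\begin{align*}
w_2+Q\Phi&=w_2+2\rho R\sin X\cos Y-\rho^2\cos2Y+O(R^{-1})\\
&=w_2+\rho^2(2\cos^2Y-\cos2Y)+O(R^{-1})\\
&=w_2+\rho^2+O(R^{-1}).
\end{align*}
By \eqref{EqRho} this is positive for large $R$, and the claim follows.

Fix such an $R$, and put
\begin{align*}
\varphi_N(p):=N^{-3}\,\Phi\big(p,Nx(p),Ny(p)\big).
\end{align*}
This function vanishes near $\partial\Delta$, and $\|\varphi_N\|_{C^j}=O(N^{j-3})$ for $j\leqslant3$. By interpolation $\|\varphi_N\|_{C^{2,\alpha}}=O(N^{\alpha-1})$. In any fixed coordinates on $\Delta$ the chain rule and \eqref{EqSymbol} give
\begin{align*}
W+[\partial^3\varphi_N]=(w_1+P\Phi)\,b_1+(w_2+Q\Phi)\,b_2+O(N^{-1}),
\end{align*}
where the right hand side is evaluated at $(p,Nx(p),Ny(p))$. By the claim and the compactness of $\Delta\times\T^2$, this is bounded away from zero for large $N$. Lemma \ref{LemPert} ends the proof.
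\end{proof}

\begin{prop}\label{PropRemove}
If $M$ and $f$ are as in Theorem \ref{ThmMain} and $\gb(f)=0$, then a small perturbation of $f$ has no quadratic points.
\end{prop}
\begin{proof}
By \eqref{EqPert}, the $3$-jets of $C^2$-small functions $\varphi$ at which $f_\varphi$ has a quadratic point form a submanifold of codimension two. By Thom's transversality theorem, after a small perturbation all quadratic points are simple, and so there are finitely many of them. As $M$ is connected, they lie in the interior of a closed disc $\Delta\subset M\setminus\partial M$. By Proposition \ref{PropGB} the Gauss-Bonnet number of this disc is zero, and Proposition \ref{PropDisc} applies.
\end{proof}

We also need a linear version of this statement. Let $B$ be one of the functions $uv$ and $u^2+v^2$ on $\R^2$. For a function $\psi$ let $L\psi$ be the class of $\partial^3\psi$ modulo the multiples of the constant form $\partial^2B$. It takes values in a fixed plane, which we orient as in Section \ref{SecGB}.

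\begin{cor}\label{CorLinear}
Let $\Omega\subset\R^2$ be a compact connected surface with boundary. Let $\psi$ be a function on $\Omega$ such that $L\psi$ does not vanish on $\partial\Omega$ and has total winding number zero along $\partial\Omega$. Then there is a function $\tilde\psi$, equal to $\psi$ near $\partial\Omega$, such that $L\tilde\psi$ has no zeros.
\end{cor}
\begin{proof}
Replace $\II$, $\nabla\II$, $W$ and $f_\varphi$ by $\partial^2B$, $\partial^3\psi$, $L\psi$ and $\psi+\varphi$, respectively. Then \eqref{EqPert} holds with $\Lambda=1$ and $C=\partial^3\psi$, and the number \eqref{EqDefGB} is the total winding number along $\partial\Omega$. The proofs of Lemma \ref{LemProfiles} and Propositions \ref{PropDisc} and \ref{PropRemove} use only the non-degeneracy of $\II$, Proposition \ref{PropGB} and Lemma \ref{LemPert}, so they apply without change.
\end{proof}

\begin{lem}\label{LemGerms}
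For both choices of $B$ and for every $k\in\Z$ there is a smooth germ $\varphi$ with zero $3$-jet at the origin such that the graph of $B+\varphi$ has an isolated quadratic point of index $k$ at the origin. If $k=\pm1$, then this point can be made simple.
\end{lem}
\begin{proof}
For $\varphi=u^4\pm v^4$ we have $\partial^3\varphi=24(u\,du^3\pm v\,dv^3)$, and $[du^3],[dv^3]$ is a frame of $\E$ near the origin. By Proposition \ref{PropGraph} we get simple points of both indices. The same functions give simple zeros of $L\varphi$ of both indices.

Now let $k$ be arbitrary. Patching translates of these functions and using transversality, we find a function $\psi$ on $\R^2$ such that all zeros of $L\psi$ are simple and at least $|k|$ of them have the sign of $k$. Choose a smooth closed disc $\Delta$ which contains $|k|$ such zeros in its interior and contains no other zero. Then $L\psi$ has winding number $k$ along $\partial\Delta$. We may assume that $0$ is an interior point of $\Delta$. Fix $\sigma\in(0,1)$ such that $\sigma\Delta$ lies in the interior of $\Delta$, and let $\Omega$ be the closed annulus between $\partial\Delta$ and $\sigma\,\partial\Delta$.

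By Corollary \ref{CorLinear}, for every integer $m\geqslant1$ there is a function $\psi_m$ on $\Omega$ such that $L\psi_m$ has no zeros and
\begin{align*}
\psi_m(p)=\psi(p)\ \text{ near }\partial\Delta,\qquad \psi_m(p)=\sigma^m\psi(p/\sigma)\ \text{ near }\sigma\,\partial\Delta.
\end{align*}
Choose positive integers $m_0,m_1,\ldots$ which tend to infinity so slowly that, for all large $j$, the derivatives of $\psi_{m_j}$ of order at most $m_j$ are bounded by $j$ and $|L\psi_{m_j}|\geqslant1/j$. Put $S_j:=m_0+\cdots+m_{j-1}$ and
\begin{align*}
\varphi(p):=\sigma^{S_j}\,\psi_{m_j}(p/\sigma^j)\ \text{ for }p\in\sigma^j\Omega,\qquad\varphi(0):=0.
\end{align*}
The pieces fit together smoothly on $\Delta\setminus\{0\}$. For each fixed $a$ and all large $j$ we have $|\partial^a\varphi|\leqslant j\sigma^{S_j-aj}$ on $\sigma^j\Omega$. Since $S_j/j\to\infty$, all derivatives of $\varphi$ tend to zero at the origin. So $\varphi$ is smooth and flat there.

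On $\sigma^j\Omega$ the form $\partial^3\varphi$ is a positive multiple of $(\partial^3\psi_{m_j})(p/\sigma^j)$. For $t\in[0,1]$ and large $j$, the distance from the latter form to the plane of multiples of $\partial^2B+t\,\partial^2\varphi$ is at least
\begin{align*}
\frac{c_1}{j}-c_2\,j\,|\partial^2\varphi|\geqslant\frac{c_1}{j}-c_2\,j^2\sigma^{S_j-2j}>0,
\end{align*}
where $c_1,c_2>0$ do not depend on $j$. For $t=1$ this shows, by Proposition \ref{PropGraph}, that the origin is an isolated quadratic point of the graph of $B+\varphi$. Letting $t$ vary, we see that its index is the winding number of $L\varphi$ along $\sigma^j\partial\Delta$, which is $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Condition (ii) implies (i) by Proposition \ref{PropGB}. Assume (i). Near $p_j$ we can write $f=(u,v,F(u,v))$ in an affine chart, where $p_j$ is the origin and $F-B$ has zero $2$-jet. Let $\varphi$ be the germ of index $k_j$ from Lemma \ref{LemGerms}, and let $\beta$ be a compactly supported function equal to $1$ near the origin. For small $\eta>0$ replace $F$ by
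\begin{align*}
F+\beta(u/\eta,v/\eta)\,(B+\varphi-F).
\end{align*}
The added term is $O(\eta^{1-\alpha})$ in the $C^{2,\alpha}$-norm. Doing this for all $j$, we get a small perturbation $f_1$ for which each $p_j$ is an isolated quadratic point of index $k_j$, simple if $k_j=\pm1$.

Take disjoint closed discs around the points $p_j$ in $M\setminus\partial M$ which contain no other quadratic points of $f_1$. Let $M_1$ be the complement of their interiors. It is a compact connected surface with boundary. By the additivity of \eqref{EqDefGB} and by Proposition \ref{PropGB},
\begin{align*}
\gb(f_1|_{M_1})=\gb(f)-(k_1+\cdots+k_l)=0.
\end{align*}
Proposition \ref{PropRemove} removes all quadratic points from $M_1$ without changing $f_1$ near $\partial M_1$. This proves (ii) and the last assertion.
\end{proof}

\section{Applications to closed surfaces}\label{SecAppl}

Our first application shows that the hyperbolic Carath\'eodory conjecture fails near every surface to which it refers.

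\begin{thm}\label{ThmHyp}
Let $f$ be a hyperbolic embedding of a closed connected oriented surface $M$ into $\RP^3$. Then $f$ is a $C^{2,\alpha}$-limit of hyperbolic embeddings without quadratic points. More generally, for every $m\geqslant0$ it is a $C^{2,\alpha}$-limit of hyperbolic embeddings with exactly $2m$ quadratic points, all of them simple.
\end{thm}
\begin{proof}
The principal direction of the positive principal curvature is a line field on $M$. Hence $\chi(M)=0$, and $\gb(f)=0$ by \eqref{EqGB1}. We apply Theorem \ref{ThmMain} with $m$ indices equal to $1$ and $m$ indices equal to $-1$. Hyperbolic embeddings form a $C^2$-open set, so the theorem follows.
\end{proof}

The absence of quadratic points is a $C^3$-open condition. Therefore the conjecture also fails for generic surfaces.

By an \textit{ovaloid} we mean a smooth closed convex surface in $\R^3$ of positive Gaussian curvature. The next theorem shows that the semi-homogeneity assumption in \cite{CG} cannot be dropped.

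\begin{thm}\label{ThmOval}
Every ovaloid is a $C^{2,\alpha}$-limit of ovaloids with exactly one quadratic point.
\end{thm}
\begin{proof}
Here $\gb(f)=3\chi(S^2)=6$. We apply Theorem \ref{ThmMain} with $l=1$ and $k_1=6$. Ovaloids form a $C^2$-open set.
\end{proof}

Theorem \ref{ThmMain} also applies to surfaces with parabolic curves, orientable or not. The lower bounds which follow from \eqref{EqKU} can be attained in all components at once.

\begin{cor}
Let $f$ be an embedding of a closed surface into $\RP^3$ which is generic in the sense of \cite{KU}, so that it has finitely many quadratic points and satisfies \eqref{EqKU}. Then $f$ is a $C^{2,\alpha}$-limit of embeddings with the following properties. They coincide with $f$ near the parabolic curve and have the same hyperbolic and elliptic domains. Their quadratic points are simple, and there are exactly $|\chi(H)|$ of them in each hyperbolic component $H$ and exactly $|3\chi(E)+\#g(\partial E)|$ in each elliptic component $E$.
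\end{cor}
\begin{proof}
The sign of a quadratic point in \eqref{EqKU} is the sign of the index of a $d$-valued line field. This field consists of the kernels of the covectors $\xi$ with $[\xi^3]=W$, so its index at $p$ is $\frac1d\ind_pW$. Thus \eqref{EqKU} gives the sum of our indices in each component. In each component we take a closed disc which contains all its quadratic points in the interior. On this disc we apply Theorem \ref{ThmMain}, with indices which are all equal to $1$ or all equal to $-1$.
\end{proof}

\section{Geometry of perturbations of the hyperboloid}\label{SecHyperboloid}

In this section we find algebraic counterexamples which are $C^\infty$-close to a quadric. We identify $\R^4$ with $\C^2$, with coordinates $(z,w)$. The \textit{hyperboloid} $|z|=|w|$ in $\RP^3$ and its unit normal are parameterized by $(u,v)\in\T^2$ as follows:
\begin{align*}
f=\tfrac1{\sqrt2}\big(e^{i(u+v)/2},\,e^{i(u-v)/2}\big),\qquad \nu=\tfrac1{\sqrt2}\big(e^{i(u+v)/2},\,-e^{i(u-v)/2}\big).
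\end{align*}
We have $\II=-\frac12du\,dv$ and $\nabla\II=0$. For a real homogeneous polynomial $G$ of degree $2m$ on $\R^4$, let $S_\delta(G)\subset\RP^3$ be the real algebraic surface
\begin{align}\label{EqAlg}
\big(|z|^2-|w|^2\big)\big(|z|^2+|w|^2\big)^{m-1}=2\delta\,G(z,w).
\end{align}
Along $f_\varphi$ we have $|z|^2-|w|^2=\sin2\varphi$. By the implicit function theorem, for small $\delta$ the whole set $S_\delta(G)$ is the embedded hyperbolic torus $f_\varphi(\T^2)$, where $\varphi$ depends smoothly on $\delta$ and
\begin{align*}
\varphi=\delta h+O(\delta^2),\qquad h:=G\circ f.
\end{align*}
Along $f$ we have $|z|^2+|w|^2=1$ and
\begin{align}\label{EqHarm}
2zw=e^{iu},\qquad 2z\bar w=e^{iv},\qquad 2z^2=e^{i(u+v)},\qquad 2w^2=e^{i(u-v)}.
\end{align}
So the functions $h$ obtained in this way are exactly the real trigonometric polynomials of degree at most $m$ in each variable.

The following linearization is due to Ovsienko and Tabachnikov (\cite{OT}). We include a short proof.

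\begin{lem}\label{LemLinear}
In the frame $[du^3],[dv^3]$, the section $W$ of $S_\delta(G)$ has the components
\begin{align*}
\delta\,(h_{uuu}+h_u,\ h_{vvv}+h_v)+O(\delta^2),
\end{align*}
where the remainder is estimated in the $C^1$-norm.
\end{lem}
\begin{proof}
By \eqref{EqPert} the components are $\delta(L_1h,L_2h)+O(\delta^2)$, where $L_1,L_2$ are linear differential operators with principal parts $\partial_u^3,\partial_v^3$. Their coefficients are constant, because translations of $(u,v)$ come from isometries of $\RP^3$. For $m=1$ the surface \eqref{EqAlg} is a quadric and $W=0$. Hence $L_1$ annihilates $e^{i(au+bv)}$ for $a,b\in\{-1,0,1\}$, as does $\partial_u^3+\partial_u$. The symbol of the difference of these two operators has degree at most two and vanishes on a $3\times3$ grid, so it is zero. The same argument applies to $L_2$.
\end{proof}

\begin{rem}
For a large constant $c$ and a fixed $v$, the function $u\mapsto c+h(u,v)$ is the support function of an oval with radius of curvature $c+h+h_{uu}$. So the first equation in \eqref{EqSystem} describes the vertices of this oval, and it has at least four solutions for every $v$. The second equation has the same meaning with $u$ and $v$ interchanged. The next theorem shows that these two sets of vertices can be disjoint.
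\end{rem}

\begin{thm}\label{ThmExample}
Let $0<\varepsilon\leqslant\frac1{50}$. Then the system \eqref{EqSystem} has no solutions for
\begin{align}\label{EqExample}
h(u,v)=\cos2u+5\varepsilon\sin2u\cos2v+\varepsilon\sin4u\sin2v-3\varepsilon^2\sin4v.
\end{align}
\end{thm}
\begin{proof}
Write $c=\cos2u$, $C=\cos4u$ and $t=2v$. Then
\begin{align*}
h_{uuu}+h_u&=6\sin2u-30\varepsilon\,(c\cos t+2C\sin t),\\
h_{vvv}+h_v&=6\varepsilon\sin2u\,(5\sin t-2c\cos t)+180\varepsilon^2\cos2t.
\end{align*}
Suppose that the first expression vanishes, so that $\sin2u=5\varepsilon(c\cos t+2C\sin t)$. Then $\sin^22u\leqslant125\varepsilon^2\leqslant\frac1{20}$, and hence $\frac9{10}\leqslant C\leqslant1$. Substituting for $\sin 2u$ in the second expression we get
\begin{align*}
\frac{h_{vvv}+h_v}{30\varepsilon^2}&=(10C-6)\sin^2t+(6-2c^2)\cos^2t+c\,(5-4C)\sin t\cos t\\
&\geqslant3\sin^2t+4\cos^2t-\tfrac7{10}>0.\qedhere
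\end{align*}
\end{proof}

\begin{cor}\label{CorOctic}
Let $\varepsilon=\frac1{50}$ and
\begin{align*}
G=|zw|^2\Big(\re(z^2w^2)+\frac{5\varepsilon}2\im(z^4+w^4)\Big)+\frac\varepsilon2\re(z^2w^6-z^6w^2)-3\varepsilon^2\im(z^4\bar w^4).
\end{align*}
For all sufficiently small $\delta\neq0$, the surface $S_\delta(G)$ of degree $8$ is an embedded hyperbolic torus in $\RP^3$ without quadratic points.
\end{cor}
\begin{proof}
By \eqref{EqHarm}, $16\,G\circ f$ is the function \eqref{EqExample}. The assertion follows from Lemma \ref{LemLinear}, Theorem \ref{ThmExample} and the compactness of $\T^2$.
\end{proof}

The evidence for the conjecture in \cite{OT} consisted of partial results on quartics. We now show that the bound does hold for generic quartic perturbations. Call a solution of \eqref{EqSystem} \textit{simple} if the Jacobian of the system is non-zero there. The functions $\cos2u$, $\sin2u$, $\cos2v$, $\sin2v$ suffice to vary both left hand sides freely at any point. So by Sard's theorem all solutions are simple for almost every $G$ of degree $4$.

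\begin{prop}\label{PropQuartic}
Let $G$ have degree $4$, and suppose that all solutions of \eqref{EqSystem} for $h=G\circ f$ are simple. Then there are at least eight of them, and $S_\delta(G)$ has at least eight quadratic points for all small $\delta$.
\end{prop}
\begin{proof}
By Lemma \ref{LemLinear} it is enough to count the solutions. Write $h=\sum c_{ab}e^{i(au+bv)}$, where $|a|,|b|\leqslant2$. Then \eqref{EqSystem} takes the form
\begin{align*}
\im\big(e^{2iu}\gamma_1(v)\big)=0,\qquad\im\big(e^{2iv}\gamma_2(u)\big)=0,
\end{align*}
where $\gamma_1(v)=\sum_bc_{2b}e^{ibv}$ and $\gamma_2(u)=\sum_ac_{a2}e^{iau}$. A small change of $h$ preserves the number of solutions. Changing $c_{20}$, $c_{02}$ and their conjugates, we may therefore assume that $\gamma_1$ and $\gamma_2$ have no zeros. Let $k_1,k_2\in\{-2,\ldots,2\}$ be their winding numbers. The solutions are the preimages of $0$ under the map
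\begin{align*}
\T^2\ni(u,v)\longmapsto\big(2u+\arg\gamma_1(v),\ 2v+\arg\gamma_2(u)\big)\in(\R/\pi\Z)^2,
\end{align*}
whose degree is $q=16-4k_1k_2$. If $k_1k_2\neq4$, then $q\geqslant8$. The map then lifts to a map of degree one, hence a surjection, onto a $q$-sheeted covering of the target. So there are at least $q$ solutions.

Let $k_1k_2=4$. After replacing $v$ by $-v$ if necessary, we have $k_1=k_2=2$. Write $\gamma_a(t)=e^{2it}A_a(e^{-it})$ for $a=1,2$, where $A_1,A_2$ are polynomials with $A_1(0)=A_2(0)=c_{22}$. By the argument principle they have no zeros in the closed unit disc. By the mean value property of harmonic functions, the periodic functions $\vartheta_a(t):=\arg A_a(e^{-it})$ can be chosen with the same mean value $\arg c_{22}$.

For $j\in\{0,1,2,3\}$ consider the functions
\begin{align*}
F_1:=2(u+v)+\vartheta_1(v)-j\pi,\qquad F_2:=2(u+v)+\vartheta_2(u)-j\pi
\end{align*}
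on the cylinder $\R^2/\Z(2\pi,-2\pi)$. Their common zeros are solutions. The four closed curves $\{F_1=0\}$ project injectively onto disjoint curves in $\T^2$. So it suffices to find two zeros of $F_2$ on each of them.

Suppose that $F_2\geqslant0$ on $\{F_1=0\}$. The connected set $\{F_2<0\}$ then misses this curve, and so it is contained in $\{F_1<0\}$. Since $\vartheta_1$ and $\vartheta_2$ have equal mean values, these two sets cut out equal areas from the half-cylinder $u+v>-T$ when $T$ is large. A point with $F_1=0$ and $F_2>0$ would make the difference of the areas positive. Hence $F_2$ vanishes on the whole curve. The case $F_2\leqslant0$ is symmetric. In the remaining case $F_2$ changes sign on the closed curve, and so it has at least two zeros there.
\end{proof}

\begin{rem}
By Theorem \ref{ThmExample} and Proposition \ref{PropQuartic}, the least degree of a polynomial $G$ for which \eqref{EqSystem} has no solutions is $6$ or $8$. We do not know which of the two it is.
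\end{rem}

\begin{thebibliography}{SUY}

\bibitem[AU]{AU} N. Ando, M. Umehara, \textit{A simple construction of smooth counterexamples to the Loewner and Carath\'eodory conjectures}, arXiv:2610.34036.

\bibitem[CG]{CG} M. Craizer, R. Garcia, \textit{Quadratic points of surfaces in projective $3$-space}, Q. J. Math. \textbf{70} (2019).

\bibitem[DH]{DH} J. J. Duistermaat, L. H\"ormander, \textit{Fourier integral operators. II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem[DZ]{DZ} W. Domitrz, M. Zwierzy\'nski, \textit{The Gauss-Bonnet theorem for coherent tangent bundles over surfaces with boundary and its applications}, J. Geom. Anal. \textbf{30} (2020); arXiv:1802.05557.

\bibitem[FG]{FG} B. Freitas, R. Garcia, \textit{Inflection points on hyperbolic tori of $S^3$}, Q. J. Math. \textbf{69} (2018).

\bibitem[G]{G} M. Gromov, \textit{Partial Differential Relations}, Springer, Berlin, 1986.

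\bibitem[KU]{KU} M. Kazarian, R. Uribe-Vargas, \textit{Characteristic points, fundamental cubic form and Euler characteristic of projective surfaces}, Mosc. Math. J. \textbf{20} (2020), no. 3; arXiv:2005.03481.

\bibitem[OT]{OT} V. Ovsienko, S. Tabachnikov, \textit{Hyperbolic Carath\'eodory conjecture}, Proc. Steklov Inst. Math. \textbf{258} (2007), 178--193; arXiv:math/0611630.

\bibitem[P]{P} D. A. Panov, \textit{Special points of surfaces in the three-dimensional projective space}, Funct. Anal. Appl. \textbf{34} (2000), 276--287.

\bibitem[SUY]{SUY} K. Saji, M. Umehara, K. Yamada, \textit{The geometry of fronts}, Ann. of Math. (2) \textbf{169} (2009), 491--529.

\bibitem[U]{U} R. Uribe-Vargas, \textit{A projective invariant for swallowtails and godrons, and global theorems on the flecnodal curve}, Mosc. Math. J. \textbf{6} (2006), 731--768.

\end{thebibliography}

\end{document}
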